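# Bounds on the Sphaleron Barrier in Models with Arbitrary Scalar Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy barrier between topologically distinct vacua of an $SU(2)\times U(1)_X$ gauge theory with any number of scalar multiplets $(J_i,X_i)$. Earlier calculations for such models use a radial ansatz, which bounds the barrier only from above. We prove a lower bound that holds on every path, with no symmetry assumed: $E_{sph}\ge\frac15(4\pi v/g)$, where $v^2=\sum_i v_i^2$. It is valid for all representations, mixing angles and non-negative potentials, and the constant improves to $\frac45\cos\theta_W$ for doublets. We also prove an upper bound independent of the representation, so the barrier cannot grow indefinitely with isospin. For every single multiplet with $J\ge1$, we show that the radial ansatz strictly overestimates the barrier. The bounds give a necessary and a sufficient condition for sphaleron decoupling.

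**Keywords:** sphalerons, scalar multiplets, energy bounds.

## 1 Introduction

Baryon number changes when the electroweak gauge field passes between vacua of different winding number. In the broken phase, the thermal rate of this process is governed by the height of the lowest barrier between the vacua [1]. Manton bounded this height from above with a non-contractible loop [2], and the saddle point on that loop is the sphaleron [3]. It has since been computed at finite mixing angle [4], with current Standard Model (SM) parameters [5], and numerically without imposed symmetry [6].

Larger scalar multiplets occur in neutrino mass models, dark matter models and hidden sectors. Ahriche, Chowdhury and Nasri [7] applied the ansatz of [4] to a multiplet $(J,X)$. For eight representations with $J\le2$ they found $E_{sph}=Z(J,X)\,v$, with $Z$ rising from 36 to 55. They concluded that the criterion $v_c/T_c>\eta_{J,X}$ relaxes as the multiplet grows, and they proposed adding several multiplets in quadrature. Later work treated the Higgs triplet model [8] and general multiplets in multi-step transitions [9, 10], again with radial profiles.

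These calculations follow particular paths, so they give upper bounds. To show that a baryon asymmetry survives, one must exclude cheaper paths, which requires a lower bound. For a real triplet, Taubes [11] and Sibner and Talvacchia [12] proved that saddle points of positive energy exist. We know of no earlier explicit lower bound over all paths, even for the doublet, and of none that is uniform in the representation.

Our main result is that, for every scalar sector,

$$
\frac15\;\le\;\frac{gE_{sph}}{4\pi v}\;\le\;\mathcal B_+(\lambda/g^2),\qquad
\mathcal B_+(y)=\min_{R>0}\left[\frac{387}{70R}+\frac R2+\sqrt{\frac y2}\,R^2+\frac{yR^3}{12}\right],
\tag{1.1}
$$

where $\lambda$ is the effective quartic coupling defined in Eq. (2.2). At bounded $\lambda/g^2$, this fixes the barrier up to a constant factor for all representations at once. The constants are not sharp.

Section 2 defines the barrier and proves the general lower bound. Section 3 improves it for doublets and complex triplets, proves the upper bound and examines the radial ansatz. Section 4 applies the bounds to sphaleron decoupling, and section 5 concludes. Two estimates are given in the appendices.

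## 2 The Barrier in a General Scalar Representation

### 2.1 Paths between Vacua

Let $Q=(Q_1,\dots,Q_N)$ consist of multiplets with isospins $J_i\ge\frac12$ and charges $X_i$. As in [7], the vacuum is $Q_i^{vac}=v_ie_i/\sqrt2$, where $e_i$ is the unit vector with $J^3=-X_i$. Conjugating fields if necessary, we take $X_i\ge0$. The static energy is

$$
E=\int d^3x\left[\tfrac14F^a_{kl}F^a_{kl}+\tfrac14f_{kl}f_{kl}+|D_kQ|^2+V(Q)\right],
\qquad D_k=\partial_k-igA_k^aJ^a-ig'a_kX .
\tag{2.1}
$$

The potential is smooth and gauge invariant, with $V\ge0=V(Q^{vac})$. We put $v^2=\sum_iv_i^2$ and let $\lambda$ be the smallest constant such that

$$
V(hQ^{vac})\le\tfrac14\lambda v^4(1-h^2)^2,\qquad 0\le h\le1 .
\tag{2.2}
$$

In the SM, $\lambda$ is the usual quartic coupling.

An *admissible path* is a family of smooth fields, piecewise smooth in $t\in[0,1]$, that equal the vacuum outside some ball. It starts at the vacuum. It ends at the gauge transform of the vacuum by a map $U:\mathbb R^3\to SU(2)$ of non-zero degree, with $U=1$ outside the ball. The barrier is

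$$
E_{sph}=\inf_{\rm paths}\ \max_t E(t).
\tag{2.3}
$$

We do not need the infimum to be attained.

The lower bounds below use only the derivative terms of Eq. (2.1). They therefore also cover paths that approach the vacuum uniformly as $O(1/r)$, with derivatives $O(1/r^2)$. Cutting off such tails at radius $r$ changes those terms by $O(1/r)$.

Define $\mathcal A=(gA^1,gA^2,gA^3,ga)$, with field strength $\mathcal F$ and the Euclidean norm on its four components. Define also $\phi_i=\sqrt2\,Q_i/v_i$, omitting multiplets with $v_i=0$, and

$$
M=\frac1{4\pi}\int\tfrac12|\mathcal F_{kl}|^2d^3x,\qquad K[\phi]=\frac1{4\pi}\int|D_k\phi|^2d^3x .
$$

Since $V\ge0$,

$$
E\ge2\pi\Big(\frac M{g^2}+\sum_iv_i^2K[\phi_i]\Big)\ge\frac{4\pi}g\Big(\sum_iv_i^2\,MK[\phi_i]\Big)^{1/2}.
\tag{2.4}
$$

We will find one time $t$ at which all the products $MK[\phi_i]$ are bounded below.

### 2.2 Choice of Center and the Energy Functional

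Let $W(t,x,\Omega)$ be the parallel transport from infinity to $x$ along the ray of direction $\Omega\in S^2$. We apply it to an auxiliary unit vector $\chi_0$, for which there are two choices:

- **(T)** the vacuum vector of a real neutral triplet, with $j=1$;
- **(D)** the vacuum vector of a doublet with $X=\frac12$, with $j=1/(2\cos\theta_W)$.

These multiplets need not be present in the model. The constant $j$ is chosen so that $|\zeta\chi|\le j|\zeta||\chi|$ for every Lie algebra element $\zeta$. In case (D) this follows from $\frac12(|\vec\zeta|+\tan\theta_W|\zeta^4|)\le|\zeta|/(2\cos\theta_W)$.

Consider the continuous function

$$
m(t,x)=\int\frac{d\Omega}{4\pi}\,W(t,x,\Omega)\chi_0 .
$$

We have $m(0,x)=\chi_0$ and $m(1,x)=U(x)\chi_0$. Also $m\to\chi_0$ uniformly as $|x|\to\infty$, because only a fraction $O(|x|^{-2})$ of the rays meets the ball.

Suppose $m$ never vanished. Then $m/|m|$ would be a homotopy on $S^3=\mathbb R^3\cup\{\infty\}$ from a constant map to $U\chi_0$. In case (D), $U\chi_0$ has degree $\pm\deg U\neq0$. In case (T), it has Hopf invariant $\pm\deg U\ne0$. Hence, for either choice, **$m$ vanishes at some $(t_*,x_*)$**. This step adapts Hersch's balancing argument for eigenvalues on the sphere [13].

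From now on we fix $t=t_*$, take $x_*$ as the origin and use the radial gauge, as in [2]. Then $\mathcal A(r)$ is a one-form on the unit sphere with $\mathcal A(0)=0$. Write $\|\cdot\|$ for the $L^2$ norm with measure $d\Omega/4\pi$, a prime for $\partial_r$, and $\mathcal D$ for the covariant derivative on the unit sphere. Then

$$
M\ge\int_0^\infty\|\mathcal A'\|^2dr,\qquad
K[\phi]=\int_0^\infty\big(r^2\|\phi'\|^2+\|\mathcal D\phi\|^2\big)dr .
\tag{2.5}
$$

The unit field $\chi(\Omega)=W(t_*,x_*,\Omega)\chi_0$ has zero mean, and $\mathcal D\chi=0$ at large $r$. A scalar with vacuum vector $e$ equals $\phi_\infty=We$ at large $r$. The estimates below need only that $\phi$ is Lipschitz.

### 2.3 Two Inequalities

**A scalar in the auxiliary representation.** Suppose $e=\chi_0$, so that $\phi_\infty=\chi$. Replacing $\phi$ by $\phi/\max(1,|\phi|)$ does not increase $K$, so we assume $|\phi|\le1$.

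Let $H(r)=\|\phi-\bar\phi\|$, where $\bar\phi$ is the mean over the sphere. Then $|H'|\le\|\phi'\|$, and $H=1$ at large $r$. The first non-zero eigenvalue of the Laplacian on $S^2$ is 2, so

$$
\sqrt2\,H\le\|\nabla\phi\|\le\|\mathcal D\phi\|+j\|\mathcal A\| .
$$

Multiply by $u'$, where $u=r^2/(r^2+s^2)$, and integrate by parts using $\mathcal A(0)=0$:

$$
\sqrt2\le\int_0^\infty\Big[\sqrt2\,u\|\phi'\|+u'\|\mathcal D\phi\|+j(1-u)\|\mathcal A'\|\Big]dr .
$$

We have $\int(2u^2/r^2+u'^2)\,dr=5\pi/(8s)$ and $\int(1-u)^2dr=\pi s/4$. The Cauchy–Schwarz inequality and Eq. (2.5) give

$$
\sqrt2\le\sqrt{\frac{5\pi K}{8s}}+j\sqrt{\frac{\pi sM}4}.
$$

Minimizing over $s$ yields $MK\ge8/(5\pi^2j^2)$, and therefore

$$
\sqrt{MK}\ge\frac2{5j}.
\tag{2.6}
$$

**A scalar in any representation.** The preceding argument is not uniform in the isospin, because the generators have norm $J$. Moreover, $\phi_\infty$ need not have zero mean. We instead follow the angle between two transported values of $\chi$ as it decreases to zero with the radius.

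Let $\Delta\ge0$ be a continuous function such that, for every group element $G$,

$$
|Ge-e|\ge\Delta(\vartheta),\qquad \vartheta=\text{angle between }G\chi_0\text{ and }\chi_0 .
\tag{2.7}
$$

Choose $\Omega_0\in S^2$ uniformly at random. From it draw two great-circle arcs of length $\ell=\pi/3$ in independent uniform directions, ending at $\Omega_1$ and $\Omega_2$. Write $\mathbb E$ for the average. The unit tangent at each point of an arc is uniformly distributed, so every one-form $\omega$ satisfies

$$
\mathbb E\Big(\int_{\rm arc}|\omega(\dot\gamma)|\Big)^2\le\tfrac12\ell^2\|\omega\|^2 .
\tag{2.8}
$$

Let $G_k(r)$ be the transport by $\mathcal A(r)$ from $\Omega_k$ to $\Omega_0$. Let $\vartheta(r)$ be the angle between $G_1\chi(\Omega_1)$ and $G_2\chi(\Omega_2)$. It is Lipschitz in $r$ and vanishes at large $r$. We need three estimates.

*(i) The initial angle $\rho=\vartheta(0)$.* Since $G_k(0)=1$, we have $\mathbb E\cos\rho=\|T\chi\|^2$, where $T$ averages over circles of radius $\ell$. On harmonics of order $l$, $T$ has eigenvalue $P_l(\frac12)$. For $l=1,2$ this is $\frac12,-\frac18$. For $l\ge3$, Bernstein's inequality $P_l(\cos\ell)^2<2/(\pi l\sin\ell)$ [14, Theorem 7.3.3] gives $|P_l(\frac12)|<\frac12$. As $\chi$ has no $l=0$ component,

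$$
\mathbb E\cos\rho\le\tfrac14 .
\tag{2.9}
$$

*(ii) Its rate of change.* Put $\zeta_k=G_k'G_k^{-1}$. Differentiating the transport gives $|\zeta_k|\le\int_{\rm arc}|\mathcal A'(\dot\gamma)|$. A common rotation leaves $\vartheta$ fixed, so $|\vartheta'|\le j|\zeta_1-\zeta_2|$. Given $\Omega_0$, the $\zeta_k$ are independent and identically distributed, so $\mathbb E|\zeta_1-\zeta_2|^2\le2\,\mathbb E|\zeta_1|^2$. By Eq. (2.8),

$$
(\mathbb E\,\vartheta'^2)^{1/2}\le j\ell\|\mathcal A'\| .
\tag{2.10}
$$

*(iii) The cost in scalar gradient.* Put $w_k=G_k\phi_\infty(\Omega_k)-\phi(r,\Omega_0)$. By Eq. (2.7), $\Delta(\vartheta)\le|w_1-w_2|$. Also

$$
|w_k|\le|\phi_\infty(\Omega_k)-\phi(r,\Omega_k)|+\int_{\rm arc}|\mathcal D\phi(\dot\gamma)| .
$$

The same conditional independence and Eq. (2.8) give

$$
\big(\mathbb E\,\Delta(\vartheta)^2\big)^{1/2}\le\sqrt2\,\|\phi_\infty-\phi\|+\ell\|\mathcal D\phi\| .
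\tag{2.11}
$$

The angle $\vartheta$ takes every value between $\rho$ and $0$, so $\int_0^\rho\Delta\,d\vartheta\le\int_0^\infty\Delta(\vartheta)|\vartheta'|\,dr$. We average this and apply Eqs. (2.10) and (2.11). Hardy's inequality gives $\int\|\phi_\infty-\phi\|^2dr\le4\int r^2\|\phi'\|^2dr$. A final use of Cauchy–Schwarz yields

$$
\mathbb E\int_0^\rho\Delta(\vartheta)\,d\vartheta\;\le\; j\ell\sqrt{8+\ell^2}\,\sqrt{MK}\;\le\;3.16\,j\sqrt{MK}.
\tag{2.12}
$$

The constant on the right does not depend on the representation of $\phi$.

### 2.4 The Lower Bound for All Multiplets

We use choice (T). First let $\phi$ be a real neutral multiplet of integer isospin $L\ge1$. For $L=1$, Eq. (2.6) applies. For $L\ge2$, Eq. (2.7) holds with equality for $\Delta=\sqrt{2-2P_L(\cos\vartheta)}$. Appendix A shows that the left side of Eq. (2.12) is then at least $1.29$ for $L=2$ and $1.057$ for $L\ge3$. Hence

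$$
\sqrt{MK}\ge\beta_L,\qquad \beta_1=\beta_2=\tfrac25,\qquad\beta_L=\tfrac13\quad(L\ge3).
\tag{2.13}
$$

A complex multiplet with $X=0$ obeys the same bound, as one sees by taking its real part.

For general $(J,X)$, form the neutral Hermitian matrix $\Pi=\phi\phi^\dagger/|\phi|$, with $\Pi=0$ where $\phi=0$. Writing $\phi=h\psi$ with $|\psi|=1$, we find

$$
|D\Pi|^2=|\nabla h|^2+2h^2\big(|D\psi|^2-|\psi^\dagger D\psi|^2\big)\le2|D\phi|^2 .
$$

The Hermitian matrices split orthogonally into real multiplets $L=0,\dots,2J$. The vacuum value $ee^\dagger$ commutes with $J^3$, so each of its components has weight zero. Their squared norms $c_L$ sum to one. Projecting on the identity and on $J^3$ gives

$$
c_0=\frac1{2J+1},\qquad c_1=\frac{3X^2}{J(J+1)(2J+1)} .
$$

Applying Eq. (2.13) to each component of $\Pi$,

$$
MK[\phi]\ge\tfrac12\sum_{L\ge1}c_L\beta_L^2\ge\tfrac12\left[\tfrac4{25}c_1+\tfrac19(1-c_0-c_1)\right].
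$$

The time $t_*$ depends only on the gauge field, so it serves all multiplets together. Equation (2.4) now gives

$$
\boxed{\,E_{sph}\ge\frac{4\pi}g\Big(\sum_ib(J_i,X_i)^2\,v_i^2\Big)^{1/2}}
\tag{2.14}
$$

where $b(J,0)=\beta_J$ and, for $X\ne0$,

$$
b(J,X)^2=\frac J{9(2J+1)}+\frac{11X^2}{150\,J(J+1)(2J+1)} .
\tag{2.15}
$$

We note three features of this result.

- We have $b(\frac12,\frac12)=\frac15$, $b(1,1)>0.22$, and $b^2\ge\frac1{24}$ for $J\ge\frac32$. Thus $b\ge\frac15$ always, which proves the lower bound in Eq. (1.1).
- The bound is independent of $g'$ and of the potential, including couplings between multiplets.
- There is a $J_0$ such that, for all $J\ge J_0$ and all $X$, $b(J,X)$ may be replaced by $\frac45$. This is proved in Appendix B.

## 3 The $U(1)_X$ Field and the Size of the Barrier

### 3.1 Doublets and Complex Triplets

Choice (T) ignores the phase of a charged scalar. Choice (D) retains it, at the price of a factor $\cos\theta_W$. For a doublet, Eq. (2.6) gives $\sqrt{MK}\ge\frac45\cos\theta_W$.

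For a $(1,1)$ triplet, $e=\chi_0\otimes\chi_0$. Put $z=\chi_0^\dagger G\chi_0$, so that ${\rm Re}\,z=\cos\vartheta$. Then

$$
|Ge-e|^2=2-2\,{\rm Re}(z^2)\ge2\sin^2\vartheta .
$$

Taking $\Delta=\sqrt2\sin\vartheta$ and using Eq. (2.9), the left side of Eq. (2.12) is at least $3\sqrt2/4$. Hence $\sqrt{MK}\ge\frac23\cos\theta_W$.

Let $v_D^2$ and $v_T^2$ be the sums of $v_i^2$ over doublets and over $(1,1)$ triplets. Whatever other multiplets are present,

$$
E_{sph}\ge\frac{4\pi\cos\theta_W}g\Big(\tfrac{16}{25}v_D^2+\tfrac49v_T^2\Big)^{1/2}.
\tag{3.1}
$$

In the SM, every path between distinct vacua must therefore reach at least $3.3$ TeV. The known saddle lies near $9.1$ TeV.

### 3.2 An Upper Bound Independent of the Representation

We use the three-stage loop of [4, 7]. Its first stage deforms $Q^{vac}$ linearly into $h(\xi)Q^{vac}$ at zero gauge field, where $\xi=gvr$. Its third stage reverses the first. In the second stage we take $a=0$ and

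$$
gA^a\tau^a=i\,(1-f(\xi))\,U_\mu^{-1}dU_\mu,\qquad0\le\mu\le\pi .
$$

Here $U_\mu(\Omega)$ is Manton's degree-one family [2], with $U_0=U_\pi=1$.

Suppose $f$ and $h$ are smooth, vanish near the origin and equal one at large $\xi$. Apply the gauge transformation $U_{\mu\sigma(\xi)}(\Omega)$, where $\sigma=1$ near the origin and $\sigma=0$ at large $\xi$, and keep its $\mu=\pi$ value during the third stage. The result is an admissible path of degree $\pm1$. Other bounded finite-energy profiles can be cut off and smoothed into this form, with an error in the energy that is arbitrarily small uniformly along the loop.

In the second stage [7],

$$
\frac{gE}{4\pi v}=\int_0^\infty\! d\xi\left[4f'^2\sin^2\mu+\frac{8f^2(1-f)^2}{\xi^2}\sin^4\mu+\frac{\xi^2h'^2}2+\frac43C\,h^2(1-f)^2\sin^2\mu+\frac{\xi^2V}{g^2v^4}\right],
\tag{3.2}
$$

where $C=\sum_iJ_i(J_i+1)v_i^2/v^2$. The isospins enter only through $C$. That term vanishes if the gauge field is confined to a bag in which the scalars are zero. We take

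$$
\begin{aligned}
f&=(\xi/R)^{3/2}, & h&=0 &&(\xi\le R),\\
f&=1, & h&=1-\frac R\xi\,e^{-\sqrt{2y}\,(\xi-R)} &&(\xi\ge R),
\end{aligned}
$$

with $y=\lambda/g^2$. The tail of $h$ has the form used in [3]. Related ideas occur for monopoles, where arbitrary isospin [15] and bag limits [16] have been studied.

The contributions to Eq. (3.2) are as follows.

- The gauge terms give at most $\left(\frac92+\frac{36}{35}\right)/R=387/(70R)$.
- The scalar gradient gives $R/2+\sqrt{2y}\,R^2/4$.
- By Eq. (2.2), the potential gives at most $yR^3/12$ inside the bag.
- Since $(1-h^2)^2\le4(1-h)^2$, it gives at most $\sqrt{2y}\,R^2/4$ outside.

The same bounds on the scalar terms hold in the first and third stages. Adding the contributions proves

$$
\boxed{\,E_{sph}\le\frac{4\pi v}g\,\mathcal B_+(\lambda/g^2)}
\tag{3.3}
$$

and completes Eq. (1.1).

At zero coupling, $\mathcal B_+(0)=\sqrt{387/35}<3.33$. For $\lambda=0.12$, as in [7], and $g=0.65$, the choice $R=1.7$ gives $\mathcal B_+<5.31$. Thus $Z(J,X)<103$ for every representation.

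For one multiplet, $m_W^2=\frac12g^2v^2[J(J+1)-X^2]\ge\frac12g^2v^2J$. With $\alpha_w=g^2/4\pi$, it follows that

$$
\frac{E_{sph}}{m_W/\alpha_w}\le\mathcal B_+\sqrt{2/J}.
$$

The familiar estimate $E_{sph}\sim m_W/\alpha_w$ therefore fails by an unbounded factor at large isospin, while $E_{sph}\sim4\pi v/g$ remains valid.

### 3.3 The Radial Ansatz Overestimates the Barrier

Consider one multiplet with $J\ge1$ and the quartic potential of [7]. Let $f,f_3,f_0,h$ minimize the radial functional of that paper. Then $0\le h\le1$, and uniqueness for its radial equation shows that $h$ vanishes on no interval.

At the top of the loop, $\phi=he$ and $D=\nabla-i\mathcal N$, where

$$
\mathcal N=\tfrac12(1-f)(F_-J^++F_+J^-)+F_3\big[(1-f_3)J^3+(1-f_0)X\big],
$$

$$
F_\pm=-e^{\mp i\varphi}(\sin2\theta\,d\varphi\pm2i\,d\theta),\qquad F_3=2\sin^2\theta\,d\varphi .
$$

These one-forms are tangential and divergence-free, so $D^2\phi=(\nabla^2h)e-h\,\mathcal N\!\cdot\!\mathcal N e$. The gradient of $V$ at this field is annihilated by $J^3+X$, so it is parallel to $e$. The scalar field equation thus requires every other component of $\mathcal N\!\cdot\!\mathcal Ne$ to vanish wherever $h\ne0$.

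The components in which $J^3$ is shifted by $\pm2$ are

$$
-\frac{(1-f)^2\sin^2\theta}{r^2}\,e^{\pm2i\varphi}(J^\pm)^2e .
$$

At least one is non-zero near the origin whenever $J+X\ge2$. The only remaining case is $(1,0)$. There the components shifted by $\pm1$ are

$$
\mp\frac{(1-f)(1-f_3)\sin2\theta}{r^2}\,e^{\pm i\varphi}J^\pm e ,
$$

and these are also non-zero near the origin. **The ansatz does not solve the field equations for any $J\ge1$.**

Consequently some smooth variation $\delta Q$, supported in a shell away from the origin, lowers the energy to first order at $\mu=\pi/2$. By continuity it does so on a small closed interval around $\pi/2$.

The second-stage energy has the form $E_0+E_1\sin^2\mu+E_2\sin^4\mu$ with $E_1>0$ and $E_2\ge0$, and the other stages do not exceed $E_0$. The maximum is therefore attained only at $\mu=\pi/2$. Adding a small multiple of $\delta Q$, times a bump function of $\mu$ supported in that interval, strictly lowers the maximum. We then regularize outside the shell as in section 3.2, with an error smaller than this gain. Hence

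$$
E_{sph}<E_{\rm ansatz}\qquad(J\ge1).
\tag{3.4}
$$

Table 1 collects the bounds.

| $(J,X)$ | Lower bound | Upper bound |
|---|---|---|
| $(1/2,1/2)$ | 0.70 | 1.88 |
| $(1,0)$ | 0.40 | 2.31 |
| $(1,1)$ | 0.58 | 2.35 |
| $(3/2,1/2)$ | 0.20 | 2.63 |
| $(3/2,3/2)$ | 0.22 | 2.61 |
| $(2,0)$ | 0.40 | 2.77 |
| $(2,1)$ | 0.21 | 2.86 |
| $(2,2)$ | 0.23 | 2.78 |
| $J\ge J_0$, any $X$ | 0.80 | 5.31 |
| any scalar sector | 0.20 | 5.31 |

**Table 1.** Bounds on $gE_{sph}/(4\pi v)$ for $\lambda=0.12$, $g=0.65$ and $\cos\theta_W=0.88$. The first eight upper entries are the numerical ansatz values of [7], converted to these units. All other entries are proved here.

## 4 Conditions for Sphaleron Decoupling

We adopt the semiclassical rate estimate used in [7]. Baryon number is preserved when $E_{sph}/T>S$, where $S=Z\eta$ ranges from $38.6$ to $45.5$ with the fluctuation determinant. This estimate uses SM values for the prefactor. It is an input to this section, and our proofs do not address it.

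We take $V$ to be the thermal effective potential, measured from the broken minimum. Our hypotheses hold when that minimum is the global one, and $v_i$ and $\lambda$ then depend on $T$. No scaling law in the temperature is needed.

Equation (3.3) gives the **necessary** condition

$$
\frac{v(T)}T>\frac{gS}{4\pi\,\mathcal B_+(\lambda/g^2)} .
\tag{4.1}
$$

For $S=38.6$ and $g=0.65$, the right side exceeds $0.37$ at $\lambda=0.12$ and tends to $0.60$ as $\lambda\to0$. The relaxation found in [7] therefore has a limit. At $\lambda=0.12$, no choice of multiplets brings $\eta$ below $0.37$.

Equation (2.14) gives the **sufficient** condition

$$
\frac1T\Big(\sum_ib(J_i,X_i)^2\,v_i(T)^2\Big)^{1/2}>\frac{gS}{4\pi}.
\tag{4.2}
$$

With the same $S$ and $g$, $v/T>10$ suffices in every model. Equation (3.1) reduces this to $2.9$ for doublets and $3.5$ for $(1,1)$ triplets.

Equation (4.2) has the quadrature form proposed in [7], with smaller coefficients that are valid in all models. The coefficients tabulated there cannot have this generality. Take $N$ uncoupled doublets with equal vevs and self-couplings $0.12$. The rule of [7] predicts $E_{sph}\simeq36.4\,v$ for every $N$. However, Eq. (2.2) gives $\lambda=0.12/N$. As $N\to\infty$, the minimum of Eq. (3.2) at $\mu=\pi/2$ tends to the known zero-coupling value $1.52$ [3]. The barrier is then at most about $29.4\,v$, so the rule overestimates it by more than 20%.

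## 5 Conclusion

We have bounded the barrier between distinct vacua from both sides for arbitrary $SU(2)\times U(1)_X$ multiplets. The lower bound covers all paths, and the contributions of different multiplets add in quadrature. The upper bound is independent of the representations. Together they show that the barrier is of order $4\pi v/g$ at bounded $\lambda/g^2$, uniformly in the scalar content. We have also shown that the radial configurations used for $J\ge1$ are not solutions, and that the true barrier lies strictly below their energy.

A numerical gap remains. It is a factor of about 2.7 for the doublet and exceeds ten for several other multiplets. Our bounds therefore do not decide whether the true barrier increases monotonically with $J$. The lower bound discards the potential and the radial magnetic field, and retaining them is a natural way to narrow the gap.

## Appendix A: The Angular Integral

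Let $\rho\in[0,\pi]$ satisfy Eq. (2.9), and put

$$
I_L=\mathbb E\int_0^\rho\sqrt{2-2P_L(\cos\vartheta)}\,d\vartheta .
$$

We use the expansion [14, §4.9]

$$
P_L(\cos\vartheta)=\sum_{n=0}^La_na_{L-n}\cos\big((L-2n)\vartheta\big),\qquad a_n=4^{-n}\binom{2n}n .
$$

It has the form $\sum_{k\ge0}p_k\cos k\vartheta$, with $p_k\ge0$, $\sum_kp_k=1$ and $k\equiv L$ mod 2. The triangle inequality for vector-valued integrals gives

$$
I_L^2\ge\sum_kp_k(\mathbb ES_k)^2,\qquad S_k=\int_0^\rho2\left|\sin\frac{k\vartheta}2\right|d\vartheta .
\tag{A.1}
$$

For $k=1$, we have $S_1=4(1-\cos\frac\rho2)$ and $\mathbb E\cos\frac\rho2\le\sqrt{5/8}$. Hence $(\mathbb ES_1)^2>0.70$.

For $k=2$, we have $S_2=2(1-\cos\rho)$, so $\mathbb ES_2\ge\frac32$.

For $k\ge3$ we claim that $S_k\ge1.56(1-\cos\rho)$, which gives $\mathbb ES_k\ge1.17$. The periodic function $\int_0^u|\sin x|\,dx-2u/\pi$ has its minimum at $u=\arcsin(2/\pi)$, where it exceeds $-0.211$. Thus

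$$
S_k\ge\frac{4\rho}\pi-\frac{0.844}k .
\tag{A.2}
$$

Three ranges cover all $\rho$.

- If $\rho\le\pi/k$, then $\sin(k\vartheta/2)\ge\sin\vartheta$ on the interval of integration, so $S_k\ge2(1-\cos\rho)$.
- If $\pi/k\le\rho\le1$, Eq. (A.2) gives $S_k\ge3.156\rho/\pi\ge\rho^2\ge2(1-\cos\rho)$.
- If $1\le\rho\le\pi$, it suffices that $4\rho/\pi-0.282-1.56(1-\cos\rho)$ be positive. Its minimum on this range is at $\rho=\pi-\arcsin\frac4{1.56\pi}\simeq2.187$, where it exceeds $0.04$.

Since $a_n$ decreases, $p_0\le\frac9{64}$ for even $L\ge4$, and $p_1\le\frac38$ for odd $L\ge3$. For $L=2$, $p_2=\frac34$. Equation (A.1) gives

$$
I_L^2\ge
\begin{cases}
\frac34\cdot\frac94>1.68, & L=2,\\[2pt]
\frac{55}{64}(1.17)^2>1.17, & L\ge4\text{ even},\\[2pt]
\frac38(0.70)+\frac58(1.17)^2>1.118, & L\ge3\text{ odd}.
\end{cases}
$$

Therefore $I_2>1.29$, and $I_L>1.057$ for $L\ge3$.

## Appendix B: Large Isospin

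We use choice (T). Equation (2.7) holds with $\Delta=\sqrt2\,(1-|d|)$, where $d=d^J_{XX}(\vartheta)$ is the Wigner function. We have $|d|\le1$ and $\int_0^\pi d^2\sin\vartheta\,d\vartheta=2/(2J+1)$. Hölder's inequality then gives $\int_0^\pi|d|\,d\vartheta=O(J^{-1/4})$, uniformly in $X$.

Choose two independent uniform points of $S^2$. Their mean square distance is $(\pi^2-4)/2$. The angle between the corresponding values of $\chi$ has mean cosine zero. Its mean is therefore at least $1.38$, because $x\ge1.38(1-\cos x)$ on $[0,\pi]$.

Divide the geodesic joining the points into $n$ equal arcs and keep one of them. Its root mean square length is $l=\sqrt{(\pi^2-4)/2}\,/n$. Let $\vartheta(r)$ be the angle between the values of $\chi$ at its ends, compared by transport along the arc, and put $\rho=\vartheta(0)$. The $n$ arcs are identically distributed, so the triangle inequality gives

$$
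\mathbb E\rho\ge1.38/n>0.805\,l .
$$

Define $P=\int\vartheta'^2dr$ and $z(r)=\int_{\rm arc}|\mathcal D\phi(\dot\gamma)|$. Let $k_1,k_2$ be the integrals $\int r^2|\phi'|^2dr$ along the two end rays. As in Eq. (2.8),

$$
\mathbb EP\le\tfrac12l^2M,\qquad\mathbb E\int z^2dr\le\tfrac12l^2K,\qquad\mathbb Ek_{1,2}\le K .
$$

Cauchy–Schwarz along the two rays gives

$$
\Delta(\vartheta(r))\le\frac{\sqrt{k_1}+\sqrt{k_2}}{\sqrt r}+z(r).
\tag{B.1}
$$

Fix $0<\delta<1$. Since $\rho-\vartheta(r)\le\sqrt{Pr}$, the inequality $\vartheta\le\delta\rho$ requires $\sqrt{Pr}\ge(1-\delta)\rho$. Evaluate Eq. (B.1) at the first radius at which $\vartheta$ takes each value in $[0,\delta\rho]$, and integrate over these values:

$$
\frac{1-\delta}\delta\int_0^{\delta\rho}\Delta\,d\vartheta\le(\sqrt{k_1}+\sqrt{k_2})\sqrt P+\frac1\delta\Big(P\int z^2dr\Big)^{1/2}.
$$

Averaging and dividing by $\sqrt2\,l$ gives

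$$
0.805(1-\delta)-\frac{O(J^{-1/4})}{\delta l}\le\Big(1+\frac l{2\sqrt2\,\delta}\Big)\sqrt{MK}.
$$

Choose $\delta$ small, then $n$ large, then $J_0$ large. This gives $\sqrt{MK}\ge\frac45$ for all $J\ge J_0$. The threshold $J_0$ is independent of $X$ and of the path.
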